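# A calculus proof of Etingof's reducibility theorem for the degenerate double affine Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof proved that the polynomial representation of a degenerate double affine Hecke algebra is reducible exactly when the parameter is singular for the rational Cherednik algebra of a Borel–de Siebenthal subsystem. We give a short proof from the definitions, for all lattices and all parameters. In one direction we take the leading Taylor term of a function. In the other we substitute an explicit trigonometric map into a singular polynomial and apply the chain rule.

## 1. Introduction

### Known results

Dunkl, de Jeu and Opdam [DJO] determined the *singular* parameters of the rational Cherednik algebra of a Coxeter group, that is, those for which its polynomial representation is reducible. Cherednik [C] solved the corresponding problem for the double affine Hecke algebra (DAHA) of a reduced root system with generic $q$. His proof uses intertwiners and a case-by-case analysis, and his method also applies to the degenerate DAHA.

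Etingof [E1, Theorem 3.1] reduced the degenerate case uniformly to the rational one. His proof, published as an appendix to [BE], is the simplest previous proof that we know. It rests on three structural results.

* **(A) The completion isomorphism.** The completion of the degenerate DAHA along an orbit is a matrix algebra over a completed rational Cherednik algebra ([E2, §2.9]; compare [BE, Theorem 3.2]).
* **(B) Descent from the completion.** Submodules of the completed polynomial representation come from submodules of the uncompleted one [BE, Theorem 2.3 and Proposition 2.4].
* **(C) The support theorem.** Supports of modules are unions of strata (compare [BE, §3.8]). This supplies the point at which to complete. A support argument also underlies the converse, where a formal submodule must contain a power of the discriminant in order to contain a nonzero regular function.

### What is new

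The theorem is Etingof's. Our contribution is a proof that uses none of (A), (B), (C) and quotes no other result about Cherednik algebras.

The main device is to use, near a point $g$ of the torus, the *regular* map

$$h\longmapsto\sum_{\alpha\in R}e^{\alpha}(g^{-1}h)\,\alpha^\vee$$

in place of formal coordinates. Composing a singular polynomial with this map, suitably scaled, gives a Laurent polynomial. The product of its Weyl group translates is an explicit nonzero element of a proper submodule. Nothing has been completed, so nothing has to be descended.

For the other direction, a single Taylor term replaces (A) and (B). Moving along a one-parameter subgroup replaces (C).

### Credit

The plan of comparing with the stabilizer of a zero of the submodule is Etingof's. So is the observation that hypertori missing that point contribute only regular terms. The lemma in §2 is the standard criterion by singular polynomials, a notion from [DJO]. Step 2 below is an elementary form of the connection along strata used in [BE]. The equivariant form of the trigonometric Dunkl operators is Heckman's [H]. Equivariant local coordinates go back to H. Cartan, and the behaviour of Dunkl operators under equivariant maps is studied in general in [Wi] and [BM, §3].

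## 2. Definitions and statement

### The torus

We use the setting of [E1]. Let $W$ be an irreducible Weyl group, $\mathfrak h$ its complex reflection representation, and $L\subset\mathfrak h$ a $W$-invariant lattice with $L\otimes\mathbb C=\mathfrak h$. For a reflection $s$, let $\alpha_s^\vee$ generate the intersection of $L$ with the $(-1)$-eigenspace of $s$. Define $\alpha_s\in L^*$ by $sv=v-\alpha_s(v)\alpha_s^\vee$. The vectors $\pm\alpha_s$ form a root system $R$.

Write the torus $H=\mathfrak h/L$ multiplicatively, and let $\exp v$ be the class of $v/2\pi i$. The ring $M=\mathbb C[H]$ is spanned by the characters $e^\lambda$, $\lambda\in L^*$, where $e^\lambda(\exp v)=e^{\lambda(v)}$. For $w\in W$ and $\xi\in\mathfrak h$ put

$$(wf)(h)=f(w^{-1}h),\qquad (\partial_\xi f)(h)=\tfrac{d}{dt}\big|_{t=0}f(h\exp t\xi).$$

Since $\alpha_s^\vee$ is primitive in $L$, the fixed set of $s$ in $H$ is $\{e^{\alpha_s}=1\}$. Its components $T$ are the *reflection hypertori*, and we write $s_T=s$. The ideal of $T$ in $M$ is generated by a function

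$$z_T=e^\lambda-\zeta,$$

where $\lambda\in L^*$ is primitive and proportional to $\alpha_s$, and $\zeta\in\mathbb C^\times$. The pair $(\lambda,\zeta)$ is unique up to replacement by $(-\lambda,\zeta^{-1})$.

### The polynomial representation

Let $c$ be any $W$-invariant complex function on the set of reflection hypertori. As in [E1], this includes the case of non-reduced root systems. The trigonometric Dunkl operators are

$$D_\xi=\partial_\xi-\sum_T c(T)\,b_{T,\xi}\,(1-s_T),\qquad
b_{T,\xi}=\frac{\lambda(\xi)}2\cdot\frac{e^\lambda+\zeta}{e^\lambda-\zeta}=\frac{\partial_\xi z_T}{z_T}-\frac{\lambda(\xi)}2. \tag{1}$$

They preserve $M$ because $f-s_Tf$ vanishes on $T$. Both choices of $(\lambda,\zeta)$ give the same $b_{T,\xi}$, so

$$wD_\xi=D_{w\xi}\,w. \tag{2}$$

The degenerate DAHA $H_c(W,H)$ is generated by $M$, $W$ and the $D_\xi$, and $M$ is its *polynomial representation*. This is the algebra of [E1], since the Dunkl–Opdam operators that define it in [E2, §2.8] include the $D_\xi$ and are $M$-linear combinations of the $D_\xi$ and elements of $W$. Thus a submodule of $M$ is an ideal stable under $W$ and all $D_\xi$.

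### The rational operators at a point

Let $g\in H$ have stabilizer $W_g$, and let $S_g$ be the set of reflections in $W_g$. The map $T\mapsto s_T$ is a bijection from the hypertori through $g$ to $S_g$. For these $T$ put $c_g(s_T)=c(T)$.

The rational Cherednik algebra $H_{c_g}(W_g,\mathfrak h)$ acts on $\mathbb C[\mathfrak h]$. It is generated by multiplication by polynomials, by $W_g$, and by the operators

$$Y_\xi=\partial_\xi-\sum_{s\in S_g}c_g(s)\frac{\alpha_s(\xi)}{\alpha_s}(1-s).$$

We call $c_g$ *singular* if this representation is reducible. Finally, put

$$\Sigma=\{g\in H:\ \text{the roots }\alpha_s,\ s\in S_g,\text{ span }\mathfrak h^*\}.$$

In the simple Lie algebra $\mathfrak g$ with root system $R$, the centralizer of $g$ is $\mathfrak h\oplus\bigoplus_{e^\alpha(g)=1}\mathfrak g_\alpha$. So $\Sigma$ is the set of points with semisimple centralizer, as in [E1].

**Theorem.** *The following are equivalent.*

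1. *The $H_c(W,H)$-module $M$ is reducible.*
2. *$c_g$ is singular for some $g\in\Sigma$.*
3. *$c_g$ is singular for some $g\in H$.*

*Moreover, for each $g\in H$, the parameter $c_g$ is singular if and only if some nonzero submodule of $M$ vanishes at $g$.*

The equivalence of statements 1 and 2 is [E1, Theorem 3.1].

### Singular polynomials

Any operator of the form $E=\partial_\xi-\sum_s\beta_s(1-s)$, with rational functions $\beta_s$, obeys the product rule

$$E(au)=a\,Eu+(\partial_\xi a)\,u-\sum_s\beta_s\,(a-sa)\,su. \tag{3}$$

Indeed, $au-s(au)=a(u-su)+(a-sa)\,su$. Define

$$U_g=\{p\in\mathbb C[\mathfrak h]:\ p(0)=0\ \text{ and }\ Y_\xi p=0\text{ for all }\xi\}.$$

This space is $W_g$-stable, since $wY_\xi=Y_{w\xi}w$ for $w\in W_g$.

**Lemma.** *$c_g$ is singular if and only if $U_g\ne0$.*

*Proof.* By (3), the ideal generated by $U_g$ is a submodule. It is proper because it vanishes at $0$. Conversely, let $q$ be a nonzero element of least degree in a nonzero proper submodule. Then $q$ is not constant, and $Y_\xi q=0$ because $Y_\xi$ lowers degree. Hence $0\neq q-q(0)\in U_g$. ∎

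## 3. Proof of the theorem

Write $\mathcal O_g$ for the ring of rational functions on $H$ that are regular at $g$.

### Step 1. If a nonzero submodule $I$ vanishes at $g$, then $U_g\neq0$.

Choose $0\neq f\in I$ with the least order of vanishing $m\ge1$ at $g$. Write

$$f(g\exp v)=p(v)+O(|v|^{m+1}),$$

with $p\ne0$ homogeneous of degree $m$. We expand $D_\xi f$ term by term.

If $g\notin T$, then $b_{T,\xi}$ is regular at $g$ and $f-s_Tf\in I$. So this term is $O(|v|^m)$.

If $g\in T$ and $s=s_T$, then $(sf)(g\exp v)=f(g\exp sv)$ and

$$b_{T,\xi}(g\exp v)=\frac{\lambda(\xi)}2\coth\frac{\lambda(v)}2=\frac{\alpha_s(\xi)}{\alpha_s(v)}+(\text{holomorphic at }v=0).$$

Both $\partial_\xi$ and $\alpha_s^{-1}(1-s)$ lower the degree of each Taylor term by one. Therefore

$$(D_\xi f)(g\exp v)=(Y_\xi p)(v)+O(|v|^m).$$

Here $Y_\xi p$ is homogeneous of degree $m-1$, while $D_\xi f\in I$ vanishes to order at least $m$. So $Y_\xi p=0$ for all $\xi$, and $p\in U_g$.

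### Step 2. Every proper submodule $I$ vanishes at some point of $\Sigma$.

The proper ideal $I$ has a zero, by the Nullstellensatz. Choose a zero $g$ with $|S_g|$ maximal, and suppose that $g\notin\Sigma$. Then some $\xi\ne0$ satisfies $\alpha_s(\xi)=0$ for all $s\in S_g$.

For this $\xi$ we have $b_{T,\xi}=0$ when $g\in T$, and $b_{T,\xi}\in\mathcal O_g$ otherwise. By (1), $\partial_\xi I\subset\mathcal O_gI$, so the derivation $\partial_\xi$ preserves $\mathcal O_gI$. Hence, for $f\in I$, the entire function $t\mapsto f(g\exp t\xi)$ vanishes at $0$ with all its derivatives. Thus every point $g\exp t\xi$, $t\in\mathbb C$, is a zero of $I$.

Pick a reflection $r\in W$ with $\alpha_r(\xi)\ne0$, and pick $t$ with $e^{\alpha_r}(g)\,e^{t\alpha_r(\xi)}=1$. The zero $g\exp t\xi$ is fixed by all of $S_g$ and also by $r\notin S_g$. This contradicts the choice of $g$.

### Step 3. If $U_g\ne0$, then some nonzero submodule vanishes at $g$.

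By Schur's lemma, $v\mapsto\sum_{\alpha\in R}\alpha(v)\alpha^\vee$ is a scalar $\kappa$. Its trace is $2|R|$, so $\kappa\ne0$. Define the regular map

$$\phi:H\to\mathfrak h,\qquad \phi(h)=\kappa^{-1}\sum_{\alpha\in R}e^\alpha(g^{-1}h)\,\alpha^\vee.$$

It is $W_g$-equivariant. Since $\sum_\alpha\alpha^\vee=0$, it satisfies

$$\phi(g\exp v)=v+O(|v|^2). \tag{4}$$

For $s\in S_g$ put $x_s=\alpha_s\circ\phi$, and let

$$E_\xi=\partial_\xi-\sum_{s\in S_g}c_g(s)\frac{\partial_\xi x_s}{x_s}(1-s).$$

Let $T$ be the hypertorus through $g$ with $s_T=s$. The function $x_s$ vanishes on $T$ because $sx_s=-x_s$. Its differential at $g$ is nonzero by (4). So $x_s/z_T$ is a unit of $\mathcal O_g$, and $\partial_\xi x_s/x_s-b_{T,\xi}\in\mathcal O_g$. The coefficients $b_{T,\xi}$ with $g\notin T$ also lie in $\mathcal O_g$. Hence

$$D_\xi-E_\xi\ \text{ is an }\mathcal O_g\text{-linear combination of elements of }W. \tag{5}$$

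For a polynomial $p$ on $\mathfrak h$, the chain rule and the equivariance of $\phi$ give, wherever no $x_s$ vanishes,

$$\big(E_\xi(p\circ\phi)\big)(h)=(Y_\eta p)(\phi(h)),\qquad\text{where }\eta=(\partial_\xi\phi)(h).$$

So $E_\xi$ kills the $W_g$-stable space $\{p\circ\phi:p\in U_g\}$. Let $J$ be the ideal of $\mathcal O_g$ generated by this space. For $a\in\mathcal O_g$, the function $a-sa$ vanishes on $T$ near $g$, so it lies in $x_s\mathcal O_g$. The product rule (3) therefore gives $E_\xi J\subset J$.

Now put

$$I=\{f\in M:\ wf\in J\text{ for all }w\in W\}.$$

This is a $W$-stable ideal, and it vanishes at $g$ because $J$ does. By (5) and $E_\xi J\subset J$, we have $D_\xi I\subset J$ for all $\xi$. Then (2) gives $wD_\xi f=D_{w\xi}(wf)\in J$ for all $f\in I$ and $w\in W$. So $I$ is a submodule.

Finally, take $0\ne p\in U_g$. Then $p\circ\phi\ne0$ by (4). Since $M$ is a domain, $I$ contains the nonzero $W$-invariant function

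$$\prod_{w\in W}w(p\circ\phi).$$

### Conclusion

By the Lemma, Steps 1 and 3 prove the last assertion of the theorem, and in particular $3\Rightarrow1$. Steps 2 and 1 give $1\Rightarrow2$. The implication $2\Rightarrow3$ is trivial. ∎

## 4. Two remarks

**Conventions.** In [E1], $\Sigma$ is also described as the set of point strata of $H$. For a general lattice $L$, the group $W_g$ need not be generated by reflections, and the set of point strata can be larger than $\Sigma$. The equivalence of statements 2 and 3 proves the theorem under either description. The Lemma also shows that replacing $W_g$ by its reflection subgroup does not affect whether $c_g$ is singular.

**An example.** Let $R$ be of type $G_2$, and let $c$ take the value $k$ on the hypertori of long roots. Choose $g$ such that $e^\alpha(g)=1$ exactly for the long roots. These form a subsystem $A_2$. For a linear form $\mu$,

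$$Y_\xi\mu=\mu(\xi)-k\sum_{s\in S_g}\alpha_s(\xi)\,\mu(\alpha_s^\vee)=(1-3k)\,\mu(\xi).$$

At $k=1/3$, therefore, $J$ is the maximal ideal of $\mathcal O_g$. Step 3 produces the ideal of the two-point orbit $\{g,g^{-1}\}$, whatever the short-root parameter is. This is one of the additional reducibility lines found in [C] and [E1]. It also shows why the definition of $I$ involves all $w\in W$: here $M\cap J$ is not $W$-stable.
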